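\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cG}{\mathcal G}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fsp}{\mathfrak{sp}}
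\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Non-planar electrical networks]{Non-planar electrical networks, Lagrangian Grassmannians and classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bychkov, Gorbounov, Kazakov and Talalaev showed that the grove measurements of planar electrical networks with $n$ boundary points span the last fundamental representation $H$ of $\Sp(2n-2)$, that spikes and bridges act through this group, and that the networks lie in the orbit of the highest weight vector. We remove the assumption of planarity. The grove measurements of an arbitrary network lie in the space spanned by all set partitions, which is an extension of $H$ by a module $K$. We determine the Lie algebra generated by spikes and bridges. It is $(\fsp(2n-2)\oplus\fk)\ltimes\Hom(H,K)$, where $\fk$ acts on every non-trivial composition factor of $K$ as a full orthogonal or symplectic Lie algebra. It follows that a vector is the grove vector of a network with real conductances if and only if its image in $H$ lies in the cone over the Lagrangian Grassmannian. This gives all polynomial identities among spanning forest polynomials, and the exact number of edges needed for a generic network.
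\end{abstract}

\maketitle

MSC2020: 14M15, 17B10, 05E10, 82B20

Key words: Electrical networks, groves, Lagrangian Grassmannian, partition algebra.

\tableofcontents

\section{Introduction}

Lam and Pylyavskyy \cite{LP} observed that two operations on a planar electrical network, adding a boundary bridge and adding a boundary spike, generate a symplectic group. Lam \cite{L} recorded a planar network with $n$ boundary points by its grove measurements $L_\sigma$, which count spanning forests inducing a given non-crossing partition $\sigma$ on the boundary. The main theorem of \cite[Section 5]{BGKT} explains both constructions by representation theory. The space $H$ with coordinates $L_\sigma$, whose dimension is the Catalan number $C_n$, is the last fundamental representation of $\Sp(2n-2)$. The group of spikes and bridges, called there the Lam group, acts on $H$ through $\Sp(2n-2)$. The networks lie in the orbit of the highest weight vector, whose closure is the cone $\cC$ over the Lagrangian Grassmannian. The appearance of this Grassmannian was found independently in \cite{CGS}, and the planar theory has been developed further in \cite{BGGK,GLX,HKP,Ko}.

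Groves, spikes and bridges make sense on any graph. The measurements then form a vector $L(\Gamma)$ in the space $\cP_n$ spanned by all set partitions, whose dimension is the Bell number $B_n$. Kenyon and Wilson \cite{KW} constructed a projection of $\cP_n$ onto the span of the non-crossing partitions. They proved that the projection of $L(\Gamma)$, suitably normalised, is determined by the response matrix for every graph. We view their projection as a map $\pi$ in an exact sequence
\[
0\longrightarrow K_n\longrightarrow \cP_n\xrightarrow{\ \pi\ } H\longrightarrow 0 .
\]
The response matrix thus controls $C_n$ of the coordinates. The other $B_n-C_n$ coordinates, which for large $n$ are almost all of them, are the subject of this paper.

Our main result, Theorem \ref{main}, determines both the group and the orbit for arbitrary networks. The Lie algebra generated by all spikes and bridges is
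\[
\fg_n=\bigl(\fsp(2n-2)\oplus\fk_n\bigr)\ltimes\Hom(H,K_n).
\]
Here $\fk_n$ is spanned by the commutators of the skew elements of an explicit diagram algebra. It acts on each non-trivial composition factor of $K_n$ as the full Lie algebra of an orthogonal or symplectic form. The orbit of the empty network is $\pi^{-1}(\cC\setminus 0)$, and the grove vectors of networks with non-zero real or complex conductances form \emph{exactly} the set $\pi^{-1}(\cC)$.

The numbers $L_\sigma$ are, up to a change of variables, the spanning forest polynomials of Brown and Yeats \cite{BY}. Families of quadratic identities among them were found by Vlasev and Yeats \cite{VY} and by Fraser and Yeats \cite{FY}. Choi and Yeats \cite{CY} recently set up a framework for the identities valid in every graph, with emphasis on the quadratic ones. Our theorem gives all identities of all degrees: they are generated by the quadrics of the Lagrangian Grassmannian composed with $\pi$. It also gives the converse of the Kenyon--Wilson theorem, and it shows that a generic network needs exactly $\binom n2+B_n-C_n$ edges, against $\binom n2$ in the planar case.

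The map $\pi$ is not new. Besides \cite{KW}, the same linear relations appear in the fermionic calculus of Caracciolo, Sokal and Sportiello \cite{CSS}, and our construction of $\pi$ is a version of theirs. The new part is the action on $K_n$. We study it by induction on $n$, using a Jordan algebra which contains the seven-term relation of Kenyon and Wilson as an element.

Two questions are not settled here. We do not list the composition factors of $K_n$ for $n\geq 6$. For positive conductances we show that non-negativity of the coordinates, which suffices in the planar case \cite{L}, is no longer sufficient, but we find the exact inequalities only for $n=4$.

\subsection{Organisation of the paper}
Section \ref{sec:networks} introduces groves and the operators of adding spikes and bridges.

In Section \ref{sec:Lagr} we construct $\pi$ and show that it sends every network to the cone $\cC$.

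In Section \ref{sec:diagrams} we introduce the diagram algebra and the Jordan algebra.

In Section \ref{sec:group} we prove the main theorem.

Section \ref{sec:positive} deals with the number of edges and with positive conductances.

In Section \ref{sec:app} we apply the results to spanning forest identities and to the Kenyon--Wilson theorem.

\section{Electrical networks}\label{sec:networks}

Throughout, $n\geq 2$ and $\F$ is $\mathbb R$ or $\mathbb C$.

\subsection{Groves}

\begin{definition}
An \emph{electrical network} $\Gamma$ is a finite graph without loops, possibly with multiple edges, together with
\begin{itemize}
\item $n$ distinguished vertices labelled $1,\dots,n$, called \emph{nodes}, the other vertices being \emph{interior};
\item a non-zero \emph{conductance} in $\F$ on each edge.
\end{itemize}
No embedding of the graph is assumed. The network is \emph{positive} if all conductances are positive and every connected component contains a node.
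\end{definition}

Let $\cP_n$ be the vector space over $\F$ whose basis is the set of all partitions of $\{1,\dots,n\}$. We write $\hat0$ for the partition into singletons and $\hat1$ for the partition with one block. We identify $\cP_{n-1}$ with the span of the partitions in which $n$ is a singleton.

\begin{definition}
A \emph{grove} is a spanning forest of $\Gamma$ in which every tree contains a node. Its weight is the product of the conductances of its edges. Let $L_\sigma(\Gamma)$ be the total weight of the groves whose trees induce the partition $\sigma$ on the nodes. The \emph{grove vector} of $\Gamma$ is
\[
L(\Gamma)=\sum_\sigma L_\sigma(\Gamma)\,\sigma\in\cP_n .
\]
\end{definition}

Singletons are omitted from subscripts, so $L_{ij}$ refers to the partition whose only non-trivial block is $\{i,j\}$. For a positive network $L_{\hat0}>0$, and $\lambda_{ij}=L_{ij}/L_{\hat0}$ is the current flowing into the node $j$ when $i$ is held at potential $1$ and the other nodes at $0$; see \cite{KW}. The numbers $-\lambda_{ij}$ are the off-diagonal entries of the \emph{response matrix}.

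\subsection{Bridges and spikes}
Define operators $b_{ij}=b_{ji}$ and $p_i$ on $\cP_n$ as follows.
\begin{itemize}
\item $b_{ij}\sigma$ is obtained by merging the blocks of $i$ and $j$. It is $0$ if they are the same block.
\item $p_i\sigma$ is obtained by removing $i$ from its block and making it a singleton. It is $0$ if $i$ is already a singleton.
\end{itemize}
They satisfy
\begin{equation}\label{rel}
p_i^2=b_{ij}^2=0,\qquad p_ib_{ij}p_i=p_i,\qquad b_{ij}p_ib_{ij}=b_{ij},
\end{equation}
and any two of them commute, apart from the pairs $p_i,b_{ij}$. In particular $p_i$, $[p_i,b_{ij}]$, $b_{ij}$ is an $\mathfrak{sl}_2$-triple.

\begin{lemma}\label{moves}
The grove vector changes in the following way.
\begin{enumerate}
\item Adding a \emph{bridge}, that is, an edge of conductance $t$ between the nodes $i$ and $j$, applies $1+tb_{ij}$.
\item Adding a \emph{spike}, that is, making $i$ interior and joining it to a new node $i$ by an edge of conductance $1/t$, applies $t^{-1}(1+tp_i)$.
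\item Making the node $n$ interior applies $p_n\colon\cP_n\to\cP_{n-1}$.
\item Attaching an interior leaf by an edge of conductance $c$ multiplies by $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (3) the new groves are the old groves in which $n$ is connected to another node. In the other cases sort the groves according to whether they contain the new edge.
\end{proof}

\begin{definition}
The \emph{non-planar Lam group} $\cG_n\subset\mathrm{GL}(\cP_n)$ is generated by all the operators $1+tp_i=\exp(tp_i)$ and $1+tb_{ij}=\exp(tb_{ij})$, $t\in\F$. It is the connected Lie subgroup whose Lie algebra $\fg_n$ is generated by the $p_i$ and $b_{ij}$.
\end{definition}

The Lie algebra $\fg_n$ is perfect, since each generator belongs to an $\mathfrak{sl}_2$-triple.

\section{Electrical networks and the Lagrangian Grassmannian}\label{sec:Lagr}

Let $U=\{u\in\F^n\mid\sum u_i=0\}$ be the space of boundary currents. Its dual $U^*$ is the space of boundary potentials modulo constants. Let $f_i\in U^*$ be the function $u\mapsto u_i$. The space $V=U\oplus U^*$ carries the symplectic form $\varphi'(u)-\varphi(u')$.

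Let $H\subset\bigwedge^{n-1}V$ be the kernel of contraction with this form. It is the last fundamental representation of $\Sp(V)=\Sp(2n-2)$, and $\dim H=C_n$; see \cite[\S17.2]{FH}. Let $\cC\subset H$ be the cone of decomposable vectors in $H$, including $0$. Its non-zero elements are the Pl\"ucker vectors of the Lagrangian subspaces, and $\dim\cC=\binom n2+1$. They form a single orbit of $\Sp(V)$: the group is transitive on Lagrangian subspaces, and its subgroup $\mathrm{GL}(U)$ rescales
\[
v_0=f_1\wedge\dots\wedge f_{n-1}
\]
by an arbitrary non-zero factor.

Define elements of $\fsp(V)$ by
\[
\bar b_{ij}(u,\varphi)=(\varphi(a)\,a,\,0),\quad a=e_i-e_j,\qquad\qquad \bar p_i(u,\varphi)=(0,\,u_if_i).
\]
They generate $\fsp(V)=S^2U\oplus\mathfrak{gl}(U)\oplus S^2U^*$. Indeed, the $\bar b_{ij}$ form a basis of $S^2U$. The commutators $[\bar p_i,\bar b_{ij}]$ act on $U$ by $u\mapsto-u_i(e_i-e_j)$, so they span $\mathfrak{gl}(U)$. Finally $S^2U^*$ is an irreducible $\mathfrak{gl}(U)$-module containing $\bar p_i$.

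For distinct $i,j,k$ we have
\begin{equation}\label{startriangle}
[\bar b_{ik},[\bar b_{jk},\bar p_k]]=\bar b_{ij}-\bar b_{ik}-\bar b_{jk},
\end{equation}
since both sides send $(u,\varphi)$ to $(-\varphi(a)a'-\varphi(a')a,\,0)$, where $a=e_k-e_i$ and $a'=e_k-e_j$.

\begin{proposition}\label{pi}
There is a unique linear map $\pi\colon\cP_n\to\bigwedge^{n-1}V$ such that
\[
\pi(\hat0)=v_0,\qquad \pi b_{ij}=\bar b_{ij}\pi,\qquad \pi p_i=\bar p_i\pi .
\]
Its image is $H$. Its kernel $K_n$ is stable under permutations of the nodes, and every element of $K_n$ has coefficient $0$ at $\hat0$.
\end{proposition}

\begin{proof}
For $a\in U$ and $f\in U^*$ let $\eps_a,\eps_f$ be the operators of exterior multiplication on $\bigwedge V$. Let $\iota_a$ and $\iota_f$ be the contractions with $(u,\varphi)\mapsto\varphi(a)$ and $(u,\varphi)\mapsto f(u)$. All these operators anticommute, except that
\[
\iota_a\eps_f+\eps_f\iota_a=\iota_f\eps_a+\eps_a\iota_f=f(a).
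\]
The element $\bar b_{ij}$ acts as $\eps_a\iota_a$ with $a=e_i-e_j$, and $\bar p_i$ acts as $\eps_{f_i}\iota_{f_i}$.

Take $r$ edges $ij$ on the set of nodes, with vectors $a_1,\dots,a_r$. The product of the corresponding operators $\bar b_{ij}$ is
\[
(-1)^{r(r-1)/2}\,\eps_{a_1}\cdots\eps_{a_r}\,\iota_{a_1}\cdots\iota_{a_r},
\]
a quadratic function of $a_1\wedge\dots\wedge a_r$. It vanishes if the edges contain a cycle. Suppose that they form a forest whose components are the blocks of $\sigma$. Then the $a_s$ are a basis of the lattice of integer vectors with sum zero on each block, so their wedge product is determined by $\sigma$ up to sign. Hence the product depends only on $\sigma$, and we define $\pi(\sigma)$ by applying it to $v_0$. This is the only definition with $\pi(\hat 0)=v_0$ and $\pi b_{ij}=\bar b_{ij}\pi$, and it has these properties.

The operators $\eps_{f_i}$ and $\iota_{f_i}$ kill $v_0$ and commute with $\bar b_{jk}$ for $j,k\neq i$. So they kill $\pi(\sigma)$ when $i$ is a singleton of $\sigma$, and then $\bar p_i\pi(\sigma)=0$. Otherwise $\sigma=b_{ij}p_i\sigma$ for some $j$. Put $v=\pi(p_i\sigma)$, $f=f_i$ and $a=e_i-e_j$. Since $\eps_fv=\iota_fv=0$ and $f(a)=1$,
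\[
\bar p_i\pi(\sigma)=\eps_f\iota_f\eps_a\iota_av=\eps_f\iota_av=v .
\]

The image of $\pi$ is therefore the $\fsp(V)$-module generated by $v_0$, which is $H$. The map $\pi$ commutes with permutations up to the character by which they act on $v_0$, so its kernel is stable. If $\sigma$ has $n-r$ blocks, then $\pi(\sigma)\in\bigwedge^rU\otimes\bigwedge^{n-1-r}U^*$, which gives the last statement.
\end{proof}

Thus $\dim K_n=B_n-C_n$, and $K_n=0$ exactly when $n\leq3$. Put
\[
\cX_n=\pi^{-1}(\cC).
\]

\begin{lemma}\label{inclusion}
We have $K_{n-1}=K_n\cap\cP_{n-1}=p_nK_n$ for $n\geq3$. The grove vector of every network with $n$ nodes lies in $\cX_n$.
\end{lemma}

\begin{proof}
We add a subscript to indicate the number of nodes. The space $V_{n-1}$ is the quotient of $\{u_n=0\}\subset V_n$ by the line $\F f_n$. Hence $w\mapsto w\wedge f_n$ is a well defined injection $\bigwedge^{n-2}V_{n-1}\to\bigwedge^{n-1}V_n$, and $w$ is decomposable if and only if its image is. This injection sends $v_0$ to $-v_0$ and commutes with $\bar b_{jk}$ for $j,k<n$. Therefore
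\[
\pi_n(x)=-\pi_{n-1}(x)\wedge f_n\qquad\text{for }x\in\cP_{n-1}.
\]
So $K_{n-1}=K_n\cap\cP_{n-1}$ and $\cX_{n-1}=\cX_n\cap\cP_{n-1}$. Since $x=p_nb_{1n}x$ for $x\in\cP_{n-1}$, we also get $K_{n-1}=p_nK_n$.

If all $N$ vertices of a network are nodes, its grove vector is $\prod(1+c_{ij}b_{ij})\hat0$, the product being over the edges. Its image lies in the $\Sp(V_N)$-orbit of $v_0$. Exterior multiplication by a vector and contraction with a covector preserve decomposability, so $p_N\cX_N\subset\cX_{N-1}$. Now make the vertices $N,N-1,\dots,n+1$ interior one at a time.
\end{proof}

For $\lambda=(\lambda_{ij})_{i<j}$ put $E(\lambda)=\prod(1+\lambda_{ij}b_{ij})$. The elements of $\cC$ with component $v_0$ in $\bigwedge^{n-1}U^*$ are the vectors $\exp(\sum\lambda_{ij}\bar b_{ij})v_0$, and the vectors $\bar b_{ij}v_0$ are linearly independent. Hence every $x\in\cX_n$ with $x_{\hat0}=1$ has a unique expression
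\begin{equation}\label{chart}
x=E(\lambda)(\hat0+k),\qquad k\in K_n,
\end{equation}
and in it $\lambda_{ij}=x_{ij}$.

\begin{remark}\label{planar}
The span of the non-crossing partitions is stable under the $p_i$ and the $b_{i,i+1}$, whose images generate $\fsp(V)$ by \eqref{startriangle}. So $\pi$ maps this span onto $H$, and isomorphically by a count of dimensions. This recovers the identification of $H$ in \cite{BGKT}. Our $V$ becomes the subspace of $\F^{2n}$ used there under $y_{2i-1}=(-1)^{i-1}u_i$, $y_{2i}=(-1)^{i-1}(\varphi_i-\varphi_{i+1})$, with $\varphi_{n+1}=\varphi_1$.
\end{remark}

\section{The diagram algebra}\label{sec:diagrams}

\subsection{Diagrams}
We use a degeneration of the partition algebra of Martin \cite{M}. A \emph{diagram} is a set partition of the inputs $1,\dots,n$ together with the outputs $1',\dots,n'$. To multiply $d$ by $d'$, replace each block by a tree on its points and identify the inputs of $d$ with the outputs of $d'$. If the resulting graph has a cycle, or a component consisting only of identified points, then $dd'=0$. Otherwise $dd'$ is the partition induced on the remaining points.

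This defines an associative algebra $\cD_n$. It acts on $\cP_n$ by the same rule, a partition being attached to the inputs. In describing diagrams we do not mention the vertical strands $\{k,k'\}$, and adding the strand $\{n,n'\}$ embeds $\cD_{n-1}$ in $\cD_n$. The algebra $\cD_n$ contains the permutations, the diagram $p_i$ with blocks $\{i\}$ and $\{i'\}$, and the diagram $b_{ij}$ with block $\{i,j,i',j'\}$. They act on $\cP_n$ as before, and \eqref{rel} holds in $\cD_n$.

Let $\cJ_n$ be the ideal spanned by the diagrams that are not permutations. Let $\tilde\fg_n\subset\cD_n$ be the Lie algebra generated by the $p_i$ and $b_{ij}$. Its image in $\End(\cP_n)$ is $\fg_n$. Put $\deg d=n-(\text{number of blocks of }d)$, and let $d^*$ be $(-1)^{\deg d}$ times the diagram obtained from $d$ by exchanging inputs and outputs.

\begin{lemma}\label{diagrams}
The following holds.
\begin{enumerate}
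\item $\cJ_n$ is the non-unital algebra generated by the $p_i$ and $b_{ij}$. As an ideal it is generated by $p_n$.
\item $p_n$ commutes with $\cD_{n-1}$, and $p_n\cD_np_n=\cD_{n-1}p_n$.
\item $*$ is an anti-involution with $p_i^*=-p_i$, $b_{ij}^*=-b_{ij}$, and $w^*=w^{-1}$ for permutations $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The analogous statement for the partition monoid is due to East \cite{E}. Let $\cJ'$ be the algebra generated by the $p_i$ and $b_{ij}$. We have $(i\,j)p_i=p_jb_{ij}p_i$, and so
\[
w\,(i\,j)\,p_i=p_{w(j)}\,b_{w(i)w(j)}\,wp_i
\]
for every permutation $w$. The transpositions $(i\,j)$ with $i$ fixed generate $S_n$, so $wp_i\in\cJ'$ for all $w$.

Given a diagram, choose one input in each block that contains both inputs and outputs, and let $S$ be the set of all other inputs. The diagram equals $b'\,w\,(\prod_{i\in S}p_i)\,b$. Here $b$ and $b'$ are products of bridges which join the inputs, respectively the outputs, of each block along a tree, and $w$ sends each chosen input to an output in its block. If the diagram is not a permutation, then $S\neq\emptyset$ and the product lies in $\cJ'$. The second statement follows from \eqref{rel} by conjugating with permutations.

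(2) A non-zero product $p_ndp_n$ has $n$ and $n'$ as singletons. Conversely $xp_n=p_nb_{1n}xp_n$ for $x\in\cD_{n-1}$.

(3) If $d$ and $d'$ have $k$ and $k'$ blocks and $dd'\neq0$, the graph defining $dd'$ is a forest with $3n$ vertices and $4n-k-k'$ edges. So $dd'$ has $k+k'-n$ blocks, and the degree is additive.
\end{proof}

In particular $K_n$ is a $\cD_n$-module.

\subsection{The seven-term element}
For four disjoint non-empty sets $A,B,C,D$, called \emph{legs}, put
\[
\begin{split}
\kappa(A,B,C,D)={}&(AB|CD)+(AC|BD)+(AD|BC)\\
&-(A|BCD)-(B|ACD)-(C|ABD)-(D|ABC).
\end{split}
\]
This expression is symmetric in the legs and has two properties. If two legs are joined to each other, it becomes $0$: three terms contain a cycle and the other four cancel. If a leg is made interior, it also becomes $0$: one term has a component with no outer point and the other six cancel in pairs.

Define
\[
\kappa_{ij}=\kappa(\{i\},\{j\},\{i'\},\{j'\})\in\cD_n .
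\]
Then
\begin{equation}\label{kappa}
\kappa_{ij}^*=\kappa_{ij},\qquad \kappa_{ij}p_i=0,\qquad \kappa_{ij}\equiv1+(i\,j)\pmod{\cJ_n}.
\end{equation}

\begin{lemma}\label{kappap}
For distinct $i,j<n$ the element $\kappa_{ij}p_n$ lies in $\tilde\fg_n$ and acts by zero on $H$.
\end{lemma}

\begin{proof}
By symmetry take $i=1$, $j=2$. Put
\[
\eta=b_{1n}-b_{12}-b_{2n}-[b_{12},[b_{2n},p_2]]\in\tilde\fg_n .
\]
It acts by zero on $H$ by \eqref{startriangle}. Write $A=\{1,1'\}$ and $C=\{n,n'\}$. Then $b_{1n}=(AC|22')$, $b_{12}=(C|A22')$, $b_{2n}=(A|C22')$, and
\[
\begin{split}
[b_{12},[b_{2n},p_2]]&=b_{12}b_{2n}p_2-b_{12}p_2b_{2n}-b_{2n}p_2b_{12}+p_2b_{12}b_{2n}\\
&=(2|AC2')-(A2'|C2)-(A2|C2')+(2'|AC2).
\end{split}
\]
Hence $\eta=\kappa(A,C,\{2\},\{2'\})$, and $b_{1n}\eta=\eta b_{1n}=0$.

In $p_1\eta p_n$ the legs $A$ and $C$ have become $\{1\}$ and $\{n'\}$. Multiplying on the left by $p_nb_{1n}$ moves the output $n'$ to $1'$. So $p_nb_{1n}p_1\eta p_n=\kappa_{12}p_n$, and by reflection $p_n\eta p_1b_{1n}p_n=\kappa_{12}p_n$. Therefore
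\[
2\kappa_{12}p_n=p_n\,[b_{1n},[p_1,\eta]]\,p_n .
\]
Since $p_nxp_n=-\frac12[p_n,[p_n,x]]$, the right-hand side lies in the Lie ideal of $\tilde\fg_n$ generated by $\eta$.
\end{proof}

\begin{remark}\label{KWrule}
For $n\geq4$, applying $\eta$ to $b_{23}\hat0$ gives $\kappa(\{1\},\{2\},\{3\},\{n\})\in K_n$. Applying permutations and bridges, we see that $K_n$ contains every $\kappa(A,B,C,D)$ completed by an arbitrary partition of the remaining nodes. These are the relations in Rule 1 of \cite{KW}. So, in the basis of Remark \ref{planar}, $\pi$ is the Kenyon--Wilson projection.
\end{remark}

\begin{lemma}\label{jordan}
The space $\cS=\{x\in\cD_{n-1}\mid xp_n\in\tilde\fg_n\}$ has the following properties.
\begin{itemize}
\item $x^*=x$ for all $x\in\cS$.
\item $\cS$ contains $1$ and all $\kappa_{ij}$ with $i,j<n$.
\item $[\tilde\fg_{n-1},\cS]\subset\cS$.
\item If $x,y\in\cS$, then $xy+yx\in\cS$.
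\end{itemize}
\end{lemma}

\begin{proof}
All elements of $\tilde\fg_n$, including $p_n$, change sign under $*$. This gives the first property. The second is Lemma \ref{kappap}. The third holds because $p_n$ commutes with $\cD_{n-1}$. The fourth follows from
\[
[xp_n,[b_{1n},yp_n]]=(xy+yx)p_n ,
\]
which is a consequence of \eqref{rel}.
\end{proof}

\section{The non-planar Lam group}\label{sec:group}

\subsection{Composition factors}
In this subsection and the next one $\F=\mathbb C$. If $M$ has a non-degenerate symmetric or skew-symmetric form, we write $\fs(M)$ for the orthogonal or symplectic Lie algebra of the form. For a $\cD_n$-module $M$ let $M^\vee$ be the dual space, on which $\cD_n$ acts through $*$.

Let $M$ be a simple $\cD_n$-module. If $\cJ_nM=0$, then $\tilde\fg_n$ acts on it by zero. Otherwise $\cJ_nv=M$ for all $v\neq0$, so $M$ is a simple $\tilde\fg_n$-module by Lemma \ref{diagrams}(1). Hence the non-trivial composition factors of the $\fg_n$-module $K_n$ are its composition factors over $\cD_n$ with $\cJ_nM\neq0$.

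We will use the following theorem of Lam and Pylyavskyy \cite{LP}. The complex Lie algebra with generators $u_1,\dots,u_{2m}$ and relations
\[
[u_i,u_j]=0\ \text{ for }|i-j|>1,\qquad [u_i,[u_i,u_j]]=-2u_i\ \text{ for }|i-j|=1
\]
is isomorphic to $\fsp(2m)$. The $2n-2$ elements $p_1,b_{12},p_2,\dots,p_{n-1},b_{n-1,n}$ satisfy these relations. So a $\cD_n$-module on which $p_1\neq0$ has dimension at least $2n-2$.

\begin{proposition}\label{factors}
Let $M$ be a composition factor of the $\cD_n$-module $K_n$.
\begin{enumerate}
\item $\kappa_{12}M\neq0$.
\item $M$ has a non-degenerate symmetric or skew-symmetric form such that $\langle dx,y\rangle=\langle x,d^*y\rangle$ for all $d\in\cD_n$. It is symmetric if $\cJ_nM=0$.
\item If $\cJ_nM\neq0$, then $\kappa_{12}p_nM\neq0$ and the image of $\fg_n$ in $\End(M)$ is $\fs(M)$. Moreover $\dim M\geq8$, and $\dim M\geq16$ if the form is symmetric.
\end{enumerate}
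\end{proposition}

\begin{proof}
We use induction on $n$. There is nothing to prove for $n\leq3$.

Suppose that $\cJ_nM=0$. Then $M$ is an irreducible representation of $S_n$ occurring in $\cP_n$, and it has an invariant symmetric form. Every set partition is fixed by some transposition, so the sign representation does not occur in $\cP_n$. Hence $\kappa_{12}=1+(1\,2)$ is non-zero on $M$.

From now on $\cJ_nM\neq0$. Put $p=p_n$, $b=b_{1n}$ and $M'=pM$. Then $M'\neq0$ by Lemma \ref{diagrams}(1).

\emph{Step 1: the module $M'$.} If $0\neq pv\in M'$, then $M'=p\cD_npv=\cD_{n-1}pv$. So $M'$ is a simple $\cD_{n-1}$-module. The idempotent $e=pb$ has the same image as $p$ in every module. Hence $M'=eM$ is a subquotient of $eK_n=K_{n-1}$. In particular $n\geq5$, and the induction hypothesis applies to $M'$. It gives $\kappa_{12}pM\neq0$, and so (1) holds.

\emph{Step 2: the form.} The $\cD_{n-1}$-module $pM^\vee$ is dual to $M/\ker p\cong M'$, so it is isomorphic to $M'$. A simple module with $eM\neq0$ is determined by the module $eM$ over $e\cD_ne=\cD_{n-1}e$. Hence $M^\vee\cong M$, and Schur's lemma gives (2).

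The formula $(px,py)=\langle px,y\rangle$ defines a non-degenerate form on $M'$, compatible with $*$ on $\cD_{n-1}$. By Schur's lemma it is, up to a scalar, the form of $M'$. Since $p^*=-p$, it is symmetric when the form of $M$ is skew-symmetric, and conversely.

We have $\dim M\geq2n-2\geq8$. If the form of $M$ is symmetric, that of $M'$ is skew-symmetric, so $\cJ_{n-1}M'\neq0$ and $\dim M'\geq8$. As $p^2=0$, this gives $\dim M\geq16$.

\emph{Step 3: the image of $\cS$ in $\End(M')$ consists of all self-adjoint operators.} It consists of self-adjoint operators by Lemma \ref{jordan}. For the converse there are two cases.

If $\cJ_{n-1}M'=0$, the image contains $1$ and all transpositions, by \eqref{kappa}. It is closed under $xy+yx$, so it contains all involutions of $S_{n-1}$. Every permutation $w$ is a product of two elements of order at most two, so the image contains $w+w^{-1}$. These elements span the self-adjoint operators, because $\mathbb C[S_{n-1}]$ maps onto $\End(M')$.

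If $\cJ_{n-1}M'\neq0$, the image is stable under $\fs(M')$, by induction and Lemma \ref{jordan}. As an $\fs(M')$-module, the space of self-adjoint operators is the sum of the scalars and one non-trivial irreducible module. The image contains $1$ and $\kappa_{12}$. The latter is not a scalar, since it is non-zero on $M'$ and kills $p_1M'\neq0$. So the image is the whole space.

\emph{Step 4: the image $\fa$ of $\fg_n$ is $\fs(M)$.} We have $\fa\subset\fs(M)$ by (2). The element $[p,b]$ defines gradings
\[
M=M_1\oplus M_0\oplus M_{-1},\quad M_1=M',\qquad\qquad \fs(M)=\bigoplus_{k=-2}^{2}\fs_k ,
\]
and $\fa$ is a graded subalgebra. Identify $\fs(M)$ with $S^2M$ or $\bigwedge^2M$ by means of the form, so that $\fs_{\pm1}=M_{\pm1}\otimes M_0$.

The space $\fs_2$ consists of the operators $xp$ with $x\in\End(M')$ self-adjoint. By Step 3, $\fa$ contains $\fs_2$, and hence also $\fs_{-2}=(\operatorname{ad}b)^2\fs_2$. These two spaces generate a non-zero ideal of the simple Lie algebra $\fs(M_1\oplus M_{-1})$. So $\fa$ contains this Lie algebra and its subalgebra $\mathfrak{gl}(M_1)$. It follows that
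\[
\fa\cap\fs_{\pm1}=M_{\pm1}\otimes W
\]
for one subspace $W\subset M_0$, which is stable under $\fa\cap\fs_0$. Then $M_1\oplus W\oplus M_{-1}$ is stable under $\fa$, and so $W=M_0$. Thus $\fa$ contains every $\fs_k$ with $k\neq0$. These spaces generate a non-zero ideal of the simple Lie algebra $\fs(M)$, and hence $\fa=\fs(M)$.
\end{proof}

\subsection{The radical}
The next lemma passes from the composition factors to the whole module. Its conclusion is of the kind found by Herstein \cite{H} for simple rings with involution. The proof uses the standard technique for root graded Lie algebras, as in \cite{BM}.

\begin{lemma}\label{radical}
Let $N$ be a finite-dimensional space with a non-degenerate symmetric form, and let $x^*$ denote the adjoint of $x\in\End(N)$. Let $\fa\subset\fs(N)$ be a perfect Lie algebra with a Levi subalgebra $\fl=\bigoplus_i\fs(M_i)$, each summand having rank at least $4$. Suppose that the $\fl$-module $N$ is a sum of copies of the $M_i$ and of the trivial module. Let $R$ be the unital associative algebra generated by $\fa$, and let $R^-=\{x\in R\mid x^*=-x\}$. Then $\fa=[R^-,R^-]$.
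\end{lemma}

\begin{proof}
Note first that an ideal of $\fa$ containing $\fl$ is equal to $\fa$, because the quotient is solvable and perfect.

Fix a Cartan subalgebra of $\fl$. The non-zero weights of the $M_i$ form a set $\Omega$ consisting of a basis of its dual and the negatives of the basis vectors. For $a\in\Omega\cup\{0\}$ let $\epsilon_a\in R$ be the projector onto the weight space of $N$. Then $\epsilon_a^*=\epsilon_{-a}$. Call a pair $(a,c)$ in $\Omega\cup\{0\}$, and also the weight $a-c$, \emph{admissible} if $a\neq\pm c$. For such a pair the space of weight $a-c$ in $R^-$ is $\{x-x^*\mid x\in\epsilon_aR\epsilon_c\}$. Put
\[
T_{ac}=\{x\in\epsilon_aR\epsilon_c\mid x-x^*\in\fa\},\qquad\text{so that}\quad T_{ac}^*=T_{-c,-a}.
\]
If $(a,c)$, $(c,d)$, $(a,d)$ are admissible, $x\in T_{ac}$ and $y\in T_{cd}$, then $[x-x^*,y-y^*]=xy-(xy)^*$. Hence
\begin{equation}\label{product}
T_{ac}T_{cd}\subset T_{ad}.
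\end{equation}

A non-trivial irreducible $\fl$-submodule of $\End(N)$ is isomorphic to some $M_i$ or to a summand of some $M_i\otimes M_j$. In each case it has an admissible weight. So a subquotient of $\End(N)$ without admissible weights is a trivial $\fl$-module.

Let $\fa'$ be the subalgebra generated by the admissible weight spaces of $\fa$. It contains $\fl$. The $\fl$-module $\fa/\fa'$ has no admissible weights, so $\fa'\supset[\fl,\fa]$. The subalgebra generated by $[\fl,\fa]$ is normalised by the centraliser of $\fl$, so it is an ideal, and it contains $\fl$. Thus $\fa'=\fa$, and the spaces $T_{ac}$ generate $R$.

Write $a\sim a'$ if $a,a'\in\Omega$ are weights of the same $M_i$. The algebra generated by $\fl$ contains $\End(M_i)$. So $R$ contains matrix units $E_{a'a}$ for $a'\sim a$, with $E_{aa}=\epsilon_a$, and $E_{a'a}\in T_{a'a}$ when $a'\neq\pm a$.

Fix $a\in\Omega$. For $c\in\Omega\cup\{0\}$ and $a'\sim a$ with $a'\neq\pm c$, put
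\[
Y_c=\{x\in\epsilon_aR\epsilon_c\mid E_{a'a}x\in T_{a'c}\}.
\]
By \eqref{product} this space does not depend on $a'$; to compare $a'$ with $-a'$, pass through a third weight. We have $\epsilon_a\in Y_a$. Choosing $a'\neq\pm c,\pm d$, we get $Y_cT_{cd}\subset Y_d$ from \eqref{product}. So $\bigoplus_cY_c$ is a right ideal of $R$ containing $\epsilon_a$, and $Y_c=\epsilon_aR\epsilon_c$. Taking $a'=a$, and applying $*$ for the pairs $(0,c)$, we obtain $T_{ac}=\epsilon_aR\epsilon_c$ for every admissible pair.

Therefore $R^-/\fa$ has no admissible weights. The kernel of the action of $\fa$ on it contains $\fl$, so $[\fa,R^-]\subset\fa$. The identity $[xy,z]=[x,yz]+[y,zx]$ shows that $[R,R]=[\fa,R]$. Since $\operatorname{ad}\fa$ commutes with $*$, the skew part of this space is $[\fa,R^-]$. Hence
\[
[R^-,R^-]\subset[\fa,R^-]\subset\fa=[\fa,\fa]\subset[R^-,R^-].\qedhere
\]
\end{proof}

\subsection{The group and the orbit}
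Let $\fk_n\subset\End(K_n)$ be the span of the operators given by the commutators
\[
[\,d_1-d_1^*,\ d_2-d_2^*\,],
\]
where $d_1,d_2$ are diagrams that are not permutations. We can now prove the main result.

\begin{theorem}\label{main}
Let $n\geq2$ and let $\F$ be $\mathbb R$ or $\mathbb C$. The following holds.
\begin{enumerate}
\item The Lie algebra $\fg_n$ consists of all operators on $\cP_n$ which preserve $K_n$, restrict to an element of $\fk_n$, and induce on $H=\cP_n/K_n$ an element of $\fsp(V)$. Thus
\[
\fg_n\cong\bigl(\fsp(2n-2)\oplus\fk_n\bigr)\ltimes\Hom(H,K_n).
\]
\item Over $\mathbb C$, the Levi factor of $\fg_n$ is $\fsp(2n-2)\oplus\bigoplus_M\fs(M)$. The sum is over the isomorphism classes of non-trivial composition factors $M$ of the $\fg_n$-module $K_n$.
\item The $\cG_n$-orbit of the empty network $\hat0$ is $\pi^{-1}(\cC\setminus0)=\cX_n\setminus K_n$.
\item A vector $x\in\cP_n$ is the grove vector of a network with conductances in $\F$ if and only if $\pi(x)\in\cC$.
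\end{enumerate}
\end{theorem}

\begin{proof}
Both spaces in (1) are defined over $\mathbb R$, so for (1) and (2) we take $\F=\mathbb C$.

(2) Let $M_1,\dots,M_r$ represent the isomorphism classes. By Propositions \ref{pi} and \ref{factors} we have a homomorphism
\[
\fg_n\longrightarrow\fsp(V)\oplus\fs(M_1)\oplus\dots\oplus\fs(M_r),
\]
which maps onto each simple summand. We claim that the kernels of its components are distinct. The element $\kappa_{12}p_n$ is zero on $H$ and non-zero on each $M_i$, so the first kernel differs from the others. For $\fsp(d)$ with $d\geq8$ and for $\mathfrak{so}(d)$ with $d\geq16$, the standard module is the unique non-trivial irreducible module of smallest dimension. So if $M_i$ and $M_j$ had the same kernel, they would be isomorphic. This proves the claim, and it follows that the homomorphism is surjective. Its kernel acts by zero on all composition factors of $\cP_n$, so it is nilpotent. This proves (2).

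(1) Choose a Levi subalgebra of $\fg_n$, and let $\fl_0\cong\fsp(V)$ be its first summand. It acts by zero on all composition factors of $K_n$. By complete reducibility it acts by zero on $K_n$, and $\cP_n=H'\oplus K_n$ for an $\fl_0$-submodule $H'\cong H$. With respect to this decomposition
\[
\fg_n\subset\fl_0\oplus\Hom(H',K_n)\oplus\End(K_n).
\]
Under $\operatorname{ad}\fl_0$ the three summands are multiples of three different irreducible modules: the adjoint one, $H^*$, and the trivial one. Hence
\[
\fg_n=\fl_0\oplus\Hom(H',K')\oplus\fk'
\]
for a subspace $K'\subset K_n$ and a subalgebra $\fk'\subset\End(K_n)$ preserving $K'$.

The space $H'\oplus K'$ is a $\fg_n$-submodule which maps onto $H$. So it contains a vector $\hat0+k$ with $k\in K_n$. The operator $b_{12}b_{23}\cdots b_{n-1,n}$ sends $\hat0$ to $\hat1$ and kills all other partitions. By Proposition \ref{pi} it sends $\hat0+k$ to $\hat1$. Next, $p_2\cdots p_n\hat1=\hat0$, and $\hat0$ generates $\cP_n$. Therefore $K'=K_n$.

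It remains to identify $\fk'$, which is the restriction of $\fg_n$ to $K_n$. Let $N=K_n\oplus K_n^\vee$ with its natural symmetric form. The anti-involution of $\cD_n$ is the adjoint for this form. Let $\fa$ be the image of $\tilde\fg_n$ in $\End(N)$. Restriction to $K_n$ identifies $\fa$ with $\fk'$. By (2) and Proposition \ref{factors}, Lemma \ref{radical} applies. The algebra $R$ is the image of $\mathbb C\oplus\cJ_n$ by Lemma \ref{diagrams}(1), so $R^-$ is spanned by the elements $d-d^*$ with $d$ not a permutation. Hence $\fk'=\fk_n$.

(3) By (1), the group $\cG_n$ contains $\exp(\psi\pi)=1+\psi\pi$ for every $\psi\in\Hom(H,K_n)$. These operators act transitively on each fibre $\pi^{-1}(v)$ with $v\neq0$. On $H$ the group $\cG_n$ acts as the connected group $\Sp(V)$, for which $\cC\setminus0$ is the orbit of $v_0$.

(4) The condition is necessary by Lemma \ref{inclusion}. The network with no edges and no interior vertices has grove vector $\hat0$. So by (3) and Lemma \ref{moves} every element of $\cX_n\setminus K_n$ is a grove vector. If $k\in K_n$, then $x=\hat0+b_{n,n+1}k$ lies in $\cX_{n+1}\setminus K_{n+1}$, so it is the grove vector of a network with $n+1$ nodes. Making the last node interior gives $p_{n+1}x=k$.
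\end{proof}

\begin{example}
For $n=4$ the space $K_4$ is the line spanned by $\kappa=\kappa(\{1\},\{2\},\{3\},\{4\})$, which is killed by all generators. So $\fg_4=\fsp(6)\ltimes H^*$ has dimension $35$.

For $n=5$ we have $\dim K_5=10$. Let $k_i$ be the element $\kappa$ placed on the four nodes other than $i$. Then $b_{ij}k_i=b_{ij}k_j$, and we call this vector $y_{ij}$. We have $p_ik_j=0$ and $p_iy_{ij}=k_i$, while $b_{ij}k_l=p_ly_{ij}=0$ for $l\neq i,j$. The incidence matrix of the complete graph on five vertices has rank $5$. It follows that the $k_i$ and $y_{ij}$ span $K_5$ and that $K_5$ is irreducible. Its form is skew-symmetric, because that of $K_4$ is symmetric. So
\[
\fg_5=\bigl(\fsp(8)\oplus\fsp(10)\bigr)\ltimes\Hom(\F^{42},\F^{10}).
\]
\end{example}

\section{Well-connected graphs and positive networks}\label{sec:positive}

\subsection{The number of edges}
Over $\mathbb C$ the variety $\cX_n\cong\cC\times K_n$ is irreducible, and its projectivisation has dimension
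\[
D_n=\binom n2+B_n-C_n .
\]
For $n=3,4,5,6,7$ this is $3,7,20,86,469$. In the planar theory the well-connected critical graphs, which have $\binom n2$ edges, parametrise an open set of networks \cite{CIM}. They have an exact analogue.

\begin{proposition}\label{edges}
There is a graph with $D_n$ edges for which the map from complex conductances to $\mathbb P\cX_n$, given by the grove vector, is dominant and generically finite. No graph with fewer edges gives a dominant map, and no graph with more edges gives a generically finite one.
\end{proposition}

\begin{proof}
The last sentence follows from Lemma \ref{inclusion} by comparing dimensions. For the first, start with $Y_0=\mathbb C\hat0$. Suppose that $Y_m\subsetneq\cX_n$ is an irreducible closed cone containing $\hat0$. By Theorem \ref{main}(3) it is not stable under $\cG_n$. So there is a generator $u=p_i$ or $u=b_{ij}$ such that $(1+tu)Y_m\not\subset Y_m$ for some $t$. Let $Y_{m+1}$ be the closure of $\bigcup_t(1+tu)Y_m$. It is an irreducible cone strictly containing $Y_m$, and $\dim Y_{m+1}=\dim Y_m+1$. After $D_n$ steps we reach $\cX_n$. By Lemma \ref{moves} the chosen sequence of spikes and bridges is the required graph.
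\end{proof}

\subsection{Positive conductances}
In this subsection $\F=\mathbb R$. We use the coordinates \eqref{chart} for the normalised grove vector $L/L_{\hat0}$.

\begin{proposition}\label{fibre}
Fix a response matrix with all $\lambda_{ij}>0$. The normalised grove vectors of the positive networks with this response matrix contain a non-empty open subset of the affine space $E(\lambda)(\hat0+K_n)$.
\end{proposition}

\begin{proof}
Take the graph of Proposition \ref{edges}. The map $c\mapsto(\lambda(c),k(c))$ from its conductances to the coordinates \eqref{chart} has surjective differential on a non-empty Zariski open set. The functions $\lambda_{ij}(c)$ are homogeneous of degree one. So this set contains a positive point $c_0$ with $\lambda_{ij}(c_0)<\lambda_{ij}$ for all $i,j$. For $c$ near $c_0$ add bridges of conductance $\lambda_{ij}-\lambda_{ij}(c)>0$. The new normalised grove vector is $E(\lambda)(\hat0+k(c))$, and the vectors $k(c)$ cover an open subset of $K_n$.
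\end{proof}

Lam \cite{L} proved that the closure of the set of positive planar networks consists of all non-negative points of the corresponding variety. The next result shows that this fails without planarity.

\begin{proposition}\label{four}
For $n\geq4$ every positive network satisfies
\begin{equation}\label{ineq}
L_{12|34}\,L_{\hat0}\leq L_{12}\,L_{34}.
\end{equation}
For $n=4$, the vector $E(\lambda)(\hat0+s\kappa)$ is the normalised grove vector of a positive network if and only if all $\lambda_{ij}\geq0$ and
\[
-\min(\lambda_{12}\lambda_{34},\ \lambda_{13}\lambda_{24},\ \lambda_{14}\lambda_{23})\leq s\leq0 .
\]
\end{proposition}

\begin{proof}
Let $\gamma$ run over the simple paths from $1$ to $2$ through interior vertices. Let $\Gamma/\gamma$ be the network in which $\gamma$ is contracted to a single node and loops are deleted. Sorting the groves by their path from $1$ to $2$ gives
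\[
L_{12}(\Gamma)=\sum_\gamma\mathrm{wt}(\gamma)\,L_{\hat0}(\Gamma/\gamma),\qquad
L_{12|34}(\Gamma)=\sum_\gamma\mathrm{wt}(\gamma)\,L_{\hat0}(\Gamma/\gamma)\,\lambda_{34}(\Gamma/\gamma).
\]
Hold the node $3$ at potential $1$ and the other nodes at $0$. By the maximum principle, grounding the vertices of $\gamma$ cannot raise any potential. Hence $\lambda_{34}(\Gamma/\gamma)\leq\lambda_{34}(\Gamma)$, which proves \eqref{ineq}.

For $n=4$ the coefficient of $12|34$ in $E(\lambda)(\hat0+s\kappa)$ is $\lambda_{12}\lambda_{34}+s$, and similarly for the other two pairings. So the stated conditions are necessary.

Conversely, if $s=0$, bridges alone suffice. If $s=-m<0$, choose
\[
\alpha_2\in[m/\lambda_{34},\lambda_{12}],\qquad\alpha_3\in[m/\lambda_{24},\lambda_{13}],\qquad\alpha_4\in[m/\lambda_{23},\lambda_{14}].
\]
Put $y_1=\sqrt{\alpha_2\alpha_3\alpha_4/m}$ and $y_j=\alpha_j/y_1$ for $j=2,3,4$. Then $y_1y_2y_3y_4=m$ and $y_iy_j\leq\lambda_{ij}$. The star with conductances $y_i(y_1+\dots+y_4)$ has $L_{ij}/L_{\hat0}=y_iy_j$ and $L_{12|34}=0$, so its coordinate $s$ is $-m$. Now add bridges of conductance $\lambda_{ij}-y_iy_j$ wherever this number is positive.
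\end{proof}

For $\lambda_{ij}=1$ and small $s>0$ the vector $E(\lambda)(\hat0+s\kappa)\in\cX_4\subset\cX_n$ is non-negative and violates \eqref{ineq}. So for no $n\geq4$ are the positive networks dense in the non-negative part of $\cX_n$.

\section{Applications}\label{sec:app}

\subsection{Spanning forest identities}
For a non-crossing partition $\sigma$ let $\ell_\sigma$ be the linear form on $\cP_n$ defined by $\pi(x)=\sum_\sigma\ell_\sigma(x)\pi(\sigma)$. By Remark \ref{KWrule} these are the rows of the Kenyon--Wilson projection matrix.

\begin{corollary}\label{identities}
Let $I_n$ be the ideal of all complex polynomials in the $B_n$ variables $L_\tau$ which vanish on every positive network with $n$ nodes. Then $I_n$ is prime, and it is generated by
\[
\binom{C_n+1}{2}-\prod_{1\leq i\leq j\leq n-1}\frac{i+j+4}{i+j}
\]
linearly independent quadrics. They are obtained from the quadratic identities of planar networks by substituting $\ell_\sigma$ for $L_\sigma$.
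\end{corollary}

\begin{proof}
Positive conductances are Zariski dense in the space of conductances of any graph. By Proposition \ref{edges} and Lemma \ref{moves}(4), the positive networks are therefore Zariski dense in $\cX_n\cong\cC\times K_n$. So $I_n$ is prime and is generated by the pull-back under $\pi$ of the ideal of $\cC$.

By Kostant's theorem \cite[Chapter 10]{P}, the ideal of the cone of highest weight vectors in an irreducible representation is generated by quadrics. The quadratic part of its coordinate ring is dual to the irreducible representation with twice the highest weight. In our case its dimension is the product in the statement; see \cite{GLX}. Finally, planar grove vectors are supported on non-crossing partitions, where $\ell_\sigma=L_\sigma$, and their images are Zariski dense in $\cC$ \cite{BGKT,CGS}.
\end{proof}

The spanning forest polynomial of \cite{BY} is $\Phi^\sigma(\alpha)=(\prod_e\alpha_e)\,L_\sigma(\alpha^{-1})$. Since $I_n$ is homogeneous, it is also the ideal of all identities among the $\Phi^\sigma$ that hold in every graph. For $n=3,4,5$ it has $1$, $21$ and $309$ generators. The generator for $n=3$ is the Dodgson identity. An explicit Gr\"obner basis of the planar ideal is given in \cite{GLX}, and the substitution above turns it into explicit generators of $I_n$.

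\subsection{The converse of the Kenyon--Wilson theorem}
Theorem 1.2 of \cite{KW} states that the ratios $\ell_\sigma(L)/L_{\hat0}$ are polynomials in the entries of the response matrix, for every graph. There are no other linear combinations with this property, even if arbitrary functions are allowed in place of polynomials.

\begin{corollary}
Let $a$ be a real linear form on $\cP_n$. The following are equivalent.
\begin{enumerate}
\item On positive networks, $a(L)/L_{\hat0}$ is a function of the response matrix.
\item $a(L)/L_{\hat0}$ is constant on the positive networks with one given response matrix, all of whose entries $\lambda_{ij}$ are positive.
\item $a$ is a linear combination of the forms $\ell_\sigma$.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (1) implies (2). If (2) holds, then by Proposition \ref{fibre} the form $a$ vanishes on $E(\lambda)K_n=K_n$, which is (3). If (3) holds, then \eqref{chart} gives $a(L)/L_{\hat0}=a(E(\lambda)\hat0)$.
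\end{proof}

\end{document}
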